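\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\xg}{\mathbf{g}}
\newcommand{\xv}{\mathbf{v}}
\newcommand{\xH}{\mathbf{H}}
\newcommand{\xU}{\mathbf{U}}
\newcommand{\xV}{\mathbf{V}}
\newcommand{\xW}{\mathbf{W}}
\newcommand{\xX}{\mathbf{X}}
\newcommand{\xY}{\mathbf{Y}}
\newcommand{\xZ}{\mathbf{Z}}
\newcommand{\dofu}{\overline{\mathsf{DoF}}}
\newcommand{\dofl}{\underline{\mathsf{DoF}}}
\newcommand{\define}{\triangleq}

\begin{document}

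\title{Interference Alignment by Random Projection for the $K$-User MIMO Interference Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the constant real $K$-user Gaussian interference channel whose transmitters have $M$ antennas and whose receivers have $N$ antennas. Ghasemi, Motahari, and Khandani proved that almost every such channel has at least $K\frac{MN}{M+N}$ Degrees of Freedom (DoF), with equality for $K\geq\frac{M+N}{\gcd(M,N)}$. Their achievability proof rests on Diophantine approximation on manifolds. We give a short proof in which a union bound takes the place of that theory. Each antenna sends the inner product of its data, taken from fixed finite alphabets, with one randomly chosen vector common to all antennas. The proof works under an explicit condition on the gains, which holds for \emph{every} choice of the cross channels and almost every choice of the direct channels. The upper-bound is also proved directly, so the whole characterization needs only textbook information theory.
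\end{abstract}

\section{Introduction}

\IEEEPARstart{W}{hen} many users share a wireless medium, their rates at high Signal to Noise Ratio (SNR) depend on how much of each receiver's signal space is lost to interference. \emph{Interference alignment} limits this loss by making the unwanted signals overlap. It was introduced for the MIMO $X$ channel by Maddah-Ali \emph{et al.} \cite{MMK}. Cadambe and Jafar \cite{CJ} used it to obtain $\frac K2$ DoF in the time varying $K$-user Interference Channel (IC), and Gou and Jafar \cite{GJ} studied the corresponding $M\times N$ channel.

For constant gains, one can align in the signal scale instead \cite{CJS,EO}. Motahari \emph{et al.} \cite{MOMK} showed that almost every constant single antenna IC has $\frac K2$ DoF. Ghasemi, Motahari, and Khandani \cite{GMK} extended the method to achieve $K\frac{MN}{M+N}$ DoF in almost every $M\times N$ IC, and gave an upper-bound that matches this value for large $K$. In these schemes, a signal is an integer combination of monomials in the gains, and the integers grow with the power. The hard step is to bound the minimum distance of the growing constellation. Since the vector of monomials is confined to a set of measure zero, the classical Khintchine-Groshev theorem does not apply, and its much deeper version for manifolds \cite{BKM,Ber} is used. Zamanighomi and Wang \cite{ZW} found a second proof of the MIMO result by processing the receive antennas jointly. Their proof relies on the theorem of Kleinbock, Margulis, and Wang on systems of linear forms \cite{KMW}.

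Another approach, based on information dimension, was developed by Wu \emph{et al.} \cite{WSV} and carried over to vector channels in \cite{SBvec}. It uses self-similar inputs $\sum_l r^lU_l$ whose digits $U_l$ come from a fixed alphabet. With such inputs, Stotz and B\"olcskei \cite{SB} and G\"ul \emph{et al.} \cite{GSJBS} obtained explicit conditions for $\frac K2$ DoF in the single antenna IC. These two papers avoid Diophantine approximation, but they use Hochman's theorem on self-similar measures with overlaps \cite{Hoc} in its place.

In this paper, we prove the results of \cite{GMK} with neither tool. As in \cite{SB,GSJBS}, the alphabets stay fixed and the number of useful digits grows with the power. The new step is to replace the weights $r^l$ by \emph{independent random weights}, shared by all transmit antennas. Sharing the weights preserves alignment. Their independence reduces the error analysis to the probability that one uniform random variable falls in a short interval.

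The other ingredients are known. The division of the data into one block per receive antenna is taken from \cite{GMK}. Lemma~\ref{lem:alphabet} is a variant of \cite[Lemma~1]{GSJBS}, and condition C2 below is a multiple antenna form of the injectivity condition of that paper. The union bound in Lemma~\ref{lem:projection} is the familiar one from universal hashing \cite{CW}, and fresh randomness at each level is a known way to control overlaps in fractal geometry \cite{PSS}. Random multipliers also appear in \cite{ZW}, where they make a fixed number of streams rationally independent while the distance bound still comes from \cite{KMW}.

Section~\ref{sec:model} describes the model, and Section~\ref{sec:main} states and discusses the results. The upper-bound is proved in Section~\ref{sec:upper}. Section~\ref{sec:ach} illustrates the scheme on a three-user $1\times2$ channel and then treats the general case. Section~\ref{sec:concl} concludes the paper.

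\textbf{Notation}: Logarithms are to base $2$, and $\langle\cdot,\cdot\rangle$ is the standard inner product. For sets of reals, $\sA+\sB\define\{a+b:a\in\sA,\,b\in\sB\}$ and $e\sA\define\{ea:a\in\sA\}$. For a finite list $\sE$ of reals, $\mathbb{Z}[\sE]$ is the ring of all values at $\sE$ of polynomials with integer coefficients. We write
\[
\sK=\{1,\dots,K\},\qquad \sM=\{1,\dots,M\},\qquad \sN=\{1,\dots,N\}.
\]

\section{System Model}\label{sec:model}

A $(K,M\times N)$ IC has $K$ transmitters with $M$ antennas each and $K$ receivers with $N$ antennas each. The messages are independent, and receiver $k$ wants the message of transmitter $k$. In each channel use, antenna $n$ of receiver $k$ observes
\begin{equation}\label{eq:model}
Y^{[k]}_n=\sum_{j=1}^K\sum_{m=1}^M h^{[kj]}_{nm}X^{[j]}_m+Z^{[k]}_n,
\end{equation}
where the noise samples are i.i.d.\ standard Gaussian. The gains are real, constant, and known at all nodes. They form a $KN\times KM$ matrix $\xH$. A gain is \emph{direct} if $j=k$ and is a \emph{cross} gain otherwise. Let $C(P)$ be the sum capacity when every transmitter has average power at most $P$, and set
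\[
\dofl\define\liminf_{P\to\infty}\frac{C(P)}{\frac12\log P},\qquad
\dofu\define\limsup_{P\to\infty}\frac{C(P)}{\frac12\log P}.
\]
When these agree, their common value is the DoF of the channel.

For $n\in\sN$, let $\sE_n$ be the list of all entries of $\xH$ \emph{except} the direct gains into the $n^{\text{th}}$ receive antennas, that is, except $h^{[kk]}_{nm}$, $k\in\sK$, $m\in\sM$. Entries with equal values are listed separately. We use two conditions on the channel:
\begin{itemize}
\item[C1)] Every square submatrix of $\xH$ is nonsingular.
\item[C2)] For all $k\in\sK$ and $n\in\sN$, the numbers $1,h^{[kk]}_{n1},\dots,h^{[kk]}_{nM}$ are linearly independent over $\mathbb{Z}[\sE_n]$.
\end{itemize}

Both hold for Lebesgue almost all $\xH$. Indeed, C1 fails only on the zero sets of finitely many nonzero polynomials. For C2, fix $k$, $n$, and the values in $\sE_n$. The ring $\mathbb{Z}[\sE_n]$ is countable, so independence fails only if $(h^{[kk]}_{n1},\dots,h^{[kk]}_{nM})$ lies on one of countably many affine hyperplanes of $\mathbb{R}^M$. By Fubini's theorem, C2 holds for almost all direct gains, whatever the cross gains are.

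\section{Main Results and Discussion}\label{sec:main}

The next two theorems contain Theorems 1 and 2 of \cite{GMK}, with the assumptions on the channel made explicit.

\begin{theorem}\label{thm:upper}
Let $\rho_0\define\frac{\min(M,N)}{M+N}$ and
\[
\rho^-\define\max_{w\in\sK}\frac{\lfloor w\rho_0\rfloor}{w},\qquad
\rho^+\define\min_{w\in\sK}\frac{\lceil w\rho_0\rceil}{w}.
\]
Every $(K,M\times N)$ IC satisfying C1 has
\begin{equation}\label{eq:upper}
\dofu\leq K\min\left\{\max(M,N)\rho^+,\ \min(M,N)(1-\rho^-)\right\}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
The proof is given in Section~\ref{sec:upper}.
\end{IEEEproof}

\begin{theorem}\label{thm:ach}
Every $(K,M\times N)$ IC satisfying C1 has
\begin{equation}\label{eq:zf}
\dofl\geq\min\{\max(M,N),\ K\min(M,N)\},
\end{equation}
and every $(K,M\times N)$ IC satisfying C2 has
\begin{equation}\label{eq:ach}
\dofl\geq K\frac{MN}{M+N}.
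\end{equation}
In particular, both bounds hold for almost all channels.
\end{theorem}
\begin{IEEEproof}
The main assertion, (\ref{eq:ach}), is proved in Section~\ref{sec:ach}. Inequality (\ref{eq:zf}) comes from zero-forcing. Write its right side as $D=d_1+\dots+d_K$ with integers $0\leq d_k\leq\min(M,N)$. If $N\geq M$, transmitter $k$ uses only $d_k$ antennas. By C1, each receiver sees the $D$ active inputs through an $N\times D$ matrix of rank $D$, and it applies a left inverse. If $M>N$, receiver $k$ uses only $d_k$ antennas. Each transmitter reaches the $D$ active antennas through a $D\times M$ matrix of rank $D$. Using a right inverse, it delivers its symbols to its own receiver's active antennas and zero to the others. In either case we obtain $D$ interference-free scalar channels with SNR proportional to $P$.
\end{IEEEproof}

\begin{remark}
Let $K\geq K_u\define\frac{M+N}{\gcd(M,N)}$. Since $K_u\rho_0$ is an integer, $\rho^-=\rho^+=\rho_0$, and (\ref{eq:upper}) meets (\ref{eq:ach}). Thus almost every channel has exactly $K\frac{MN}{M+N}$ DoF.
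\end{remark}

\begin{remark}
Let $\beta\define\frac{\max(M,N)}{\min(M,N)}$. The achievable DoF stated in \cite{GMK} is (\ref{eq:zf}) for $K<\beta+1$ and (\ref{eq:ach}) for $K\geq\beta+1$. In the first range, $\rho^+=\frac1K$ and $\rho^-=0$, so (\ref{eq:upper}) meets (\ref{eq:zf}).
\end{remark}

\begin{remark}
Inequality (\ref{eq:ach}) is stronger than its counterpart in \cite{GMK}, because the cross gains are unrestricted. They may be rational, repeated, or zero.
\end{remark}

\begin{remark}
Theorem~\ref{thm:upper} needs some rank assumption. In \cite{GMK}, it enters implicitly through the two-user DoF formula of \cite{JF}. For example, take a $(3,1\times2)$ IC with all cross matrices $(1,1)^T$ and all direct matrices $(1,-1)^T$. Each receiver cancels all interference by subtracting its two outputs. This gives $3$ DoF, although the right side of (\ref{eq:upper}) is $2$.
\end{remark}

\section{Upper-Bound on the DoF}\label{sec:upper}

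As in \cite{HN,GJ,GMK}, we bound the sum rate of two groups of users and average over the groups. In place of the two-user formula of \cite{JF}, we prove the one inequality that is needed, by a standard genie argument.

\begin{lemma}\label{lem:groups}
Assume C1. Let $\sS$ and $\sT$ be disjoint, possibly empty, sets of $a$ and $b$ users, and let $r\define\max(aN,bM)$. Every achievable rate tuple satisfies
\[
\sum_{k\in\sS\cup\sT}R_k\leq\frac r2\log(1+c_1P)+c_2,
\]
where $c_1$ and $c_2$ depend only on $\xH$.
\end{lemma}
\begin{IEEEproof}
Revealing the inputs of all other users to the receivers can only help, so we may take those users to be silent. Let $\xX_\sS,\xY_\sS,\xZ_\sS$ and $\xX_\sT,\xY_\sT,\xZ_\sT$ collect the inputs, outputs, and noises of the two groups over a block of length $\tau$. Matrices act on each channel use separately.

By C1, the $aN\times bM$ matrix $\mathbf{G}$ from the transmitters in $\sT$ to the receivers in $\sS$ has full rank. Hence there is a matrix $\mathbf{F}$ with $r-aN$ rows such that $\left[\begin{smallmatrix}\mathbf{G}\\ \mathbf{F}\end{smallmatrix}\right]$ has rank $bM$. Put $\xW\define(\xY_\sS,\,\mathbf{F}\xX_\sT+\xZ')$, where $\xZ'$ is fresh standard Gaussian noise. By Fano's inequality and the independence of the inputs,
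\begin{align*}
\tau\sum_{k\in\sS\cup\sT}R_k-o(\tau)
&\leq I(\xX_\sS;\xY_\sS)+I(\xX_\sT;\xY_\sT)\\
&\leq I(\xX_\sS;\xW)+I(\xX_\sT;\xW,\xY_\sT\mid\xX_\sS)\\
&=I(\xX_\sS,\xX_\sT;\xW)+I(\xX_\sT;\xY_\sT\mid\xX_\sS,\xW).
\end{align*}
Each of the $r$ components of $\xW$ is a signal of average power at most $c_1P$ plus independent unit noise. The Gaussian maximum entropy bound therefore limits the first term to $\frac{\tau r}{2}\log(1+c_1P)$.

For the second term, subtract the contribution of $\xX_\sS$ from $\xW$ and apply a left inverse of $\left[\begin{smallmatrix}\mathbf{G}\\ \mathbf{F}\end{smallmatrix}\right]$. The result is $\xX_\sT$ plus a fixed linear function of $(\xZ_\sS,\xZ')$. Thus $\xY_\sT$ equals a function of $(\xX_\sS,\xW)$ plus $\xZ_\sT+\tilde{\xZ}$, where $\tilde{\xZ}$ is also a fixed linear function of $(\xZ_\sS,\xZ')$. In terms of differential entropy, the second term is at most $h(\xZ_\sT+\tilde{\xZ})-h(\xZ_\sT)\leq\tau c_2$.
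\end{IEEEproof}

Now let $w\in\sK$, $p\in\{0,\dots,w\}$, and $\rho=p/w$. Split any $w$ users into two groups, with $a=p$ if $N\geq M$ and $b=p$ otherwise. Then $r=\max\{p\max(M,N),(w-p)\min(M,N)\}$. Each user belongs to a fraction $w/K$ of the sets of $w$ users, so averaging Lemma~\ref{lem:groups} over these sets gives
\[
\dofu\leq K\max\{\max(M,N)\rho,\ \min(M,N)(1-\rho)\}.
\]
The maximum equals its first entry when $\rho\geq\rho_0$ and its second entry when $\rho\leq\rho_0$. Both $\rho^+$ and $\rho^-$ are of the form $p/w$, and $\rho^-\leq\rho_0\leq\rho^+$. These two choices of $\rho$ prove Theorem~\ref{thm:upper}.

\section{Achievability Scheme for Theorem \ref{thm:ach}}\label{sec:ach}

This section proves (\ref{eq:ach}). Besides the Fano and data processing inequalities, we use only the basic random coding bound \cite[Ch.~6]{EK}: if the inputs $\xX^{[1]},\dots,\xX^{[K]}$ are independent, take finitely many values, and satisfy $\|\xX^{[k]}\|^2\leq P$, then all rates $R_k<I(\xX^{[k]};\xY^{[k]})$ are simultaneously achievable by treating interference as noise. Here $\xX^{[k]}$ and $\xY^{[k]}$ are the input and output vectors of user $k$ in one channel use.

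\subsection{Preliminaries on Alphabets and Random Projections}

The first lemma provides alignment. It gives an alphabet whose logarithmic size hardly increases when its symbols are mixed by the channel.

\begin{lemma}\label{lem:alphabet}
Let $\sE=(e_1,\dots,e_s)$ be any list of reals and let $0<\epsilon<1$. There is a finite set $\sA$, with $\{0,1\}\subseteq\sA\subseteq\mathbb{Z}[\sE]$, such that the set $\sB\define\sA+e_1\sA+\dots+e_s\sA$ satisfies
\[
\log|\sA|\geq(1-\epsilon)\log|\sB|.
\]
\end{lemma}
\begin{IEEEproof}
Let $\sG_0=\{0,1\}$ and $\sG_{d+1}=\sG_d+e_1\sG_d+\dots+e_s\sG_d$. By induction, $\sG_d$ contains $\{0,1\}$, and each of its elements is a polynomial in $\sE$ of degree at most $d$ with integer coefficients in $[0,(s+1)^d]$. Hence $\log|\sG_d|\leq(d+1)^s\log(1+(s+1)^d)$, which is at most polynomial in $d$. If no $\sG_d$ could serve as $\sA$, we would have $\log|\sG_d|\geq(1-\epsilon)^{-d}$ for all $d$, a contradiction.
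\end{IEEEproof}

The second lemma replaces the Khintchine-Groshev theorem.

\begin{lemma}\label{lem:projection}
Let $\sV\subset\mathbb{R}^L$ be a finite set in which any two distinct points differ by at least $\delta>0$ in some coordinate. Let $\xV$, $\xg$, and $Z$ be independent, with $\xV$ taking values in $\sV$, $\xg$ uniform on $[0,\gamma]^L$, and $Z$ standard Gaussian. Put $Y=\langle\xg,\xV\rangle+Z$, and let $\hat{\xV}$ minimize $|Y-\langle\xg,\xv\rangle|$ over $\xv\in\sV$. Then
\[
\Pr\{\hat{\xV}\neq\xV\}\leq\frac{2|\sV|}{\delta\gamma}.
\]
\end{lemma}
\begin{IEEEproof}
Condition on $\xV=\xv$ and $Z=z$. An error requires $|\langle\xg,\xv-\xv'\rangle+z|\leq|z|$ for some $\xv'\in\sV\setminus\{\xv\}$. Given $\xv'$, choose $l$ with $|v_l-v'_l|\geq\delta$ and fix all coordinates of $\xg$ except $g_l$. The inequality confines $g_l$ to an interval of length at most $2|z|/\delta$, so it has probability at most $2|z|/(\delta\gamma)$. Now sum over $\xv'$ and use $\mathbb{E}|Z|\leq1$.
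\end{IEEEproof}

\subsection{Illustration for a $(3,1\times2)$ System}

Each user's data is a long vector with two blocks, one for each receive antenna. Each block takes roughly $Q$ values. The symbols of block $n$ come from the alphabet that Lemma~\ref{lem:alphabet} gives for $\sE_n$. All users project their vectors onto the same $\xg$, so a receive antenna sees the projection of a linear combination of the three vectors. At the first antenna of user 1, this combination has three parts:
\begin{itemize}
\item the first block of user 1, which is desired;
\item the first blocks of users 2 and 3, which align because their gains are in $\sE_1$;
\item the second blocks of all three users, which align because their gains are in $\sE_2$.
\end{itemize}
Each part takes roughly $Q$ values, so there are roughly $Q^3$ combinations. By Lemma~\ref{lem:projection}, the antenna can identify the combination when $Q^3$ is somewhat below $\sqrt P$. By C2, it can then read off the desired block. This gives $\frac13$ DoF per antenna and $\frac23$ per user. The next part makes this count precise for all $K$, $M$, and $N$.

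\subsection{Proof of Theorem \ref{thm:ach}}

Assume C2 and fix $0<\epsilon<1$. For each $i\in\sN$, let $\sA_i\subseteq\sB_i\subseteq\mathbb{Z}[\sE_i]$ be the sets that Lemma~\ref{lem:alphabet} gives for $\sE_i$. For $k\in\sK$ and $n\in\sN$, define
\[
\sD^{[k]}_n\define\sB_n+h^{[kk]}_{n1}\sA_n+\dots+h^{[kk]}_{nM}\sA_n,
\qquad\text{so that}\quad|\sD^{[k]}_n|\leq|\sB_n|^{M+1}.
\]
Let $\alpha$ be the largest absolute value of an element of $\bigcup_i\sA_i$. Let $\delta>0$ be the smallest distance between distinct points of the finite set $\bigcup_i\sB_i\cup\bigcup_{k,n}\sD^{[k]}_n$. \emph{None of these objects depends on $P$.} For large $P$, set
\begin{equation}\label{eq:param}
Q\define P^{\frac{1-\epsilon}{2(M+N)}},\qquad
L_i\define\left\lfloor\frac{\log Q}{\log|\sB_i|}\right\rfloor,\qquad
L\define\sum_{i=1}^NL_i,\qquad
\gamma\define\frac{\sqrt{P/M}}{\alpha L}.
\end{equation}
Then $L=O(\log P)$, and
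\begin{equation}\label{eq:sizes}
|\sB_i|^{L_i}\leq Q,\qquad L_i\log|\sA_i|\geq(1-\epsilon)\log Q-O(1).
\end{equation}
Here and below, the implied constants depend only on $\xH$ and $\epsilon$.

\emph{Encoding.} Let the data vectors $\xU^{[j]}_m\in\mathbb{R}^L$, $j\in\sK$, $m\in\sM$, be independent and uniform on $\sA_1^{L_1}\times\dots\times\sA_N^{L_N}$. The coordinates in the $i^{\text{th}}$ factor form \emph{block} $i$. For a vector $\xg\in[0,\gamma]^L$ to be chosen below, antenna $m$ of transmitter $j$ sends
\[
X^{[j]}_m=\langle\xg,\xU^{[j]}_m\rangle.
\]
The power constraint holds because $|X^{[j]}_m|\leq\gamma\alpha L=\sqrt{P/M}$. By (\ref{eq:model}),
\begin{equation}\label{eq:received}
Y^{[k]}_n=\langle\xg,\xV^{[k]}_n\rangle+Z^{[k]}_n,\qquad
\xV^{[k]}_n\define\sum_{j=1}^K\sum_{m=1}^Mh^{[kj]}_{nm}\xU^{[j]}_m.
\end{equation}

\emph{Alignment.} If $i\neq n$, all the gains in (\ref{eq:received}) are entries of $\sE_i$. Since $0\in\sA_i$, every coordinate in block $i$ of $\xV^{[k]}_n$ lies in $\sB_i$. The gains with $j\neq k$ are also entries of $\sE_n$, so every coordinate in block $n$ has the form
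\begin{equation}\label{eq:digit}
b+\sum_{m=1}^Mh^{[kk]}_{nm}u_m\ \in\ \sD^{[k]}_n,
\end{equation}
where $b\in\sB_n$ and $u_m\in\sA_n$ is the corresponding coordinate of $\xU^{[k]}_m$. It follows that two distinct values of $\xV^{[k]}_n$ differ by at least $\delta$ in some coordinate. By (\ref{eq:sizes}), the number of values is at most
\[
|\sB_n|^{(M+1)L_n}\prod_{i\neq n}|\sB_i|^{L_i}\leq Q^{M+N}=P^{\frac{1-\epsilon}{2}}.
\]

\emph{Separability.} By C2, the number (\ref{eq:digit}) determines $u_1,\dots,u_M$, since the difference of two such representations is a linear relation over $\mathbb{Z}[\sE_n]$. Thus $\xV^{[k]}_n$ determines block $n$ of each $\xU^{[k]}_m$. Together, $\xV^{[k]}_1,\dots,\xV^{[k]}_N$ determine all of $\xU^{[k]}\define(\xU^{[k]}_1,\dots,\xU^{[k]}_M)$.

\emph{Decoding.} Each receive antenna estimates its vector $\xV^{[k]}_n$ as in Lemma~\ref{lem:projection}. Averaged over a uniform $\xg\in[0,\gamma]^L$, the sum of the $KN$ error probabilities is at most
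\[
\eta\define\frac{2KN\,P^{\frac{1-\epsilon}{2}}}{\delta\gamma}=O\!\left(P^{-\epsilon/2}\log P\right).
\]
Fix one $\xg$ for which this sum is at most $\eta$. It is now a deterministic part of the code, so the inputs of different users are independent. Receiver $k$ recovers $\xU^{[k]}$ from $\xY^{[k]}$ with error probability at most $\eta$. The data processing and Fano inequalities, followed by (\ref{eq:param}) and (\ref{eq:sizes}), give
\begin{align*}
I(\xX^{[k]};\xY^{[k]})\geq I(\xU^{[k]};\xY^{[k]})
&\geq(1-\eta)\,M\sum_{i=1}^NL_i\log|\sA_i|-1\\
&\geq(1-\epsilon)^2\,\frac{MN}{M+N}\cdot\frac12\log P-O(1),
\end{align*}
where the last step uses $\eta\log P\to0$. This holds for every user and all large $P$. The random coding bound yields $\dofl\geq(1-\epsilon)^2K\frac{MN}{M+N}$, and letting $\epsilon\to0$ proves (\ref{eq:ach}). \hfill$\blacksquare$

\section{Conclusions}\label{sec:concl}

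We have given an elementary proof of the DoF results of \cite{GMK} for the constant $K$-user MIMO interference channel, and extended the achievability of $K\frac{MN}{M+N}$ DoF to arbitrary cross gains. Because the alphabets do not change with the power, the proof needs no estimate of the gap $\delta$ between their points. It uses only that a finite set has a positive gap. The size of $\delta$ does affect how large $P$ must be, so the argument gives no guarantee at finite SNR that is uniform over channels.

\end{document}
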